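\documentclass[runningheads]{llncs}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newenvironment{proofsketch}{\trivlist\item\emph{Sketch of Proof.}}{\endtrivlist}
\newenvironment{informaltheorem}{\trivlist\item\textbf{Theorem (Informal).}}{\endtrivlist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\WEL}{\mathrm{WEL}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\med}{\mathrm{med}}

\title{Ex-Ante Truthful Mechanisms that Earn\\ the Welfare of a Smaller Market}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper studies how much revenue a seller can obtain from heterogeneous buyers whose value distributions she does not know. Existing distribution-reporting mechanisms guarantee a logarithmic fraction of the optimal welfare. We show that the logarithm can be charged to the size of the market instead. For arbitrary combinatorial valuations and arbitrary independent distributions, we give an ex-ante incentive compatible mechanism that earns a $1-\epsilon$ fraction of the \emph{entire optimal welfare} of a random $p$-fraction of the $n$ buyers, where $p=\Theta(\epsilon/\log(n/\epsilon))$. The only exception is a market dominated by one buyer, where the mechanism earns a multiple of the optimal welfare of all the others. When buyers are substitutes, a second mechanism achieves $p=\Theta(1/\log(n/\epsilon))$, which is optimal. With complements, we prove that $p$ must be polynomially small in $\epsilon$. Finally, we show that distribution reports are unnecessary under regularity. For non-identical subadditive buyers with independent regular items, a dominant-strategy auction earns a constant fraction of the optimal revenue of the smaller market, with an analogous exception. This determines the optimal either-or trade-off for $k$ identical items up to a constant factor, answering a question of Guruganesh, Mehta, Wang and Wang.
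\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{Mye81} requires the seller to know the buyers' value distributions. A platform that meets the same buyers repeatedly can try to learn these distributions, but the buyers control the data. Tang and Zeng~\cite{TZ18} model this by letting each buyer commit to a possibly false distribution, and show that such manipulation erodes the advantage of prior-dependent auctions. Deng, Guan, Li, Wang and Zhang~\cite{DGLWZ25} then ask what the seller can earn if reporting the true distribution must be optimal ex ante.

Their answer has two very different parts. If the buyers are known to be identically distributed, the seller can extract the whole optimal welfare. If they are heterogeneous, the guarantee falls to a $\Theta(1/\log n)$ fraction of it, and this is tight in the worst case. The worst case is a market in which buyers hardly compete. The guarantee, however, loses the logarithm on every market, however competitive.

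Running the Vickrey--Clarke--Groves (VCG) mechanism does not repair this. Suppose that two items are for sale, $n-2$ buyers value the pair at $1$, and two further buyers each value a different single item at $1$. The seller could plainly earn $1$. Yet VCG earns nothing~\cite{AM06}, and VCG with the random entry fees of~\cite{DGLWZ25} earns $O(1/\log n)$.

In this paper we ask whether nearly full surplus extraction survives heterogeneity, and we answer in the style of Bulow and Klemperer~\cite{BK96}. We compare our seller with one who knows all the values and charges them in full, but who meets each buyer only with probability $p$. Unless one buyer dominates the market, our seller does essentially as well, for $p$ only logarithmically small. This implies the known worst-case guarantee up to a constant factor. It also gives nearly first-best revenue in every market whose welfare survives sampling. In the example above, the revenue is at least $1-\epsilon-o(1)$.

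\subsection{Paper Overview}

\subsubsection{Most Relevant Related Work.}
Deng et al.~\cite{DGLWZ25} sell one item, or several identical units, and guarantee revenue $\min\{\WEL/(24(K+\log_2n)),\,2^K\VCG\}$ for any integer $K\ge1$. Here $\WEL$ is the optimal welfare and $\VCG$ is the VCG revenue. Their mechanism adds a random entry fee to VCG. They leave heterogeneous items for future work. Earlier, Micali and Valiant~\cite{MV08} used random fees in combinatorial auctions to earn a logarithmic fraction of the welfare without the strongest buyer. The entry-fee step of our first mechanism comes from these two papers.

The either-or form of guarantee is due to Guruganesh et al.~\cite{GMWW24}, who study ordinary dominant-strategy auctions for non-identical regular buyers. For $k$ identical items they obtain
\[
\min\Bigl\{\Omega\Bigl(\frac{1}{\ln(k\tau)\ln k}\Bigr)\cdot\OPT,\ \tau\cdot\VCG\Bigr\},
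\]
where $\OPT$ is the optimal revenue. They ask whether the additional loss caused by $k$ can be reduced to a constant.

\subsubsection{Summary of Main Results.}
Let $\WEL_p$ be the expected optimal welfare when each buyer is present independently with probability $p$. Let $\WEL_{-*}$ be the smallest optimal welfare obtained by removing one buyer. We always have $\WEL_p\ge p\cdot\WEL$ and $\WEL_{-*}\ge\VCG$.

\begin{informaltheorem}
For arbitrary combinatorial valuations and arbitrary independent distributions, an ex-ante incentive compatible mechanism earns at least
\[
\min\{(1-\epsilon)\WEL_p,\ 2^K\WEL_{-*}\},\qquad p=\Theta\Bigl(\frac{\epsilon}{K+\log(n/\epsilon)}\Bigr).
\]
For constant $\epsilon$, the order of $p$ is optimal.
\end{informaltheorem}

The cost of precision depends on whether buyers can complement one another.

\begin{informaltheorem}
If buyers are substitutes, as they are in all the settings of~\cite{DGLWZ25}, the same guarantee holds with $p=\Theta(1/(K+\log(n/\epsilon)))$. This is optimal in all three parameters. With complements, every mechanism needs $p=\tilde O(\epsilon^{1/4})$, even for two items.
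\end{informaltheorem}

Our last result uses no distribution reports. Define $\OPT_p$ from the optimal Bayesian revenue in the same way that $\WEL_p$ is defined from welfare.

\begin{informaltheorem}
Suppose that buyers are subadditive over independent regular items, and that at most $k$ of them can win. A prior-independent, dominant-strategy, ex-post individually rational auction earns at least
\[
\min\{\Omega(1)\cdot\OPT_p,\ 2^K\VCG\},\qquad p=\Theta\Bigl(\frac1{K+\log k}\Bigr).
\]
\end{informaltheorem}

Together with our upper bound, this shows that the optimal coefficient of $\OPT$ in the problem of Guruganesh et al.\ is $\Theta(1/\log(k\tau))$ for $\tau\ge8$. One logarithm in their bound can be removed and the other cannot.

\subsubsection{Outline of Technical Approach.}
Write $G(q)=\WEL_q$. The revenue of VCG on a random $q$-fraction of the buyers is $G(q)-qG'(q)$. With complements, this can be negligible at any given $q$. If $q$ is drawn from an equal-revenue distribution on $[p,1]$, however, the expression telescopes. The expected revenue is then exactly $\WEL_p$ minus $p$ times the buyers' total utility under VCG. Entry fees recover a logarithmic fraction of that utility, which suffices when $p$ is logarithmically small.

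Randomizing between these two steps costs a factor $\epsilon$ in $p$. For substitutes we perform them at once. We give every buyer an independent random participation cost, and maximize welfare net of costs. The buyers with cost zero form the smaller market. The utility left to them is paid for, buyer by buyer in expectation, by the costs collected from the others.

For regular distributions, the difficulty is that a guarantee for each valuation profile bounds the expectation of a minimum, while we need a minimum of expectations. We bound optimal revenue by ten times the \emph{median} welfare. We then split the market into two independent parts, each of which supplies a price scale for the other.

\subsection{Further Related Literature}
Prior-independent auctions usually assume that buyers are identically distributed or come with identically distributed copies. This is so for single-parameter buyers~\cite{HR09,DRY15} and for multiple items~\cite{DHKN11,GK16}; Hartline~\cite{Har26} gives a recent survey. Work on competition complexity~\cite{BK96,EFFTW17,BFL26} likewise enlarges a market with copies of its buyers. Sampling lets us state a result of this kind when no two buyers are alike. Monderer and Tennenholtz~\cite{MT} relate VCG revenue to the growth of welfare with the number of symmetric buyers, and the formula $G-qG'$ is the asymmetric form of that relation.

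We also use several standard tools. Setting prices from a discarded sample of buyers goes back to Goldberg et al.~\cite{GHKSW06}. Our second mechanism is an affine maximizer~\cite{Rob79}, a class used for revenue by Likhodedov and Sandholm~\cite{LS05}. Its analysis adapts the argument of Ausubel and Milgrom~\cite{AM02} that VCG is in the core when buyers are substitutes. Our bound on optimal revenue combines the core--tail decomposition~\cite{LY13,BILW20}, the price-discounting argument in~\cite{RW18}, and an inequality of Hoffmann-J{\o}rgensen~\cite{HJ74}. The consequence of regularity that we need is essentially the quasi-regularity of Feng and Jin~\cite{FJ25}.

\section{Model and Preliminary}

\subsection{Distribution-reporting mechanism design}
There is a set $N=[n]$ of $n\ge2$ buyers and a set $[m]$ of items. An allocation is a set of buyer--item pairs, and $A_i$ denotes the bundle it gives to buyer $i$. The family of feasible allocations is public and closed under taking subsets. Its \emph{rank} is the largest number of buyers who can receive nonempty bundles together. This model includes combinatorial auctions, multi-unit auctions and all downward-closed single-parameter environments.

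Buyer $i$ has a valuation $v_i:2^{[m]}\to\mathbb R_+$ with $v_i(\emptyset)=0$, drawn independently from a private distribution $F_i$. We call $\bm F=(F_1,\dots,F_n)$ an \emph{instance}. Except in Section~\ref{sec:regular}, values have finite expectations.

In a \emph{distribution-reporting mechanism}~\cite{TZ18,DGLWZ25}, each buyer first reports a distribution $B_i$. She then learns $v_i$ and submits a bid, and her bids must have distribution $B_i$. The allocation and payments may depend on both the reports and the bids.

\begin{definition}
A mechanism is \emph{ex-ante incentive compatible} (IC) if, for all reports $\bm B_{-i}$, reporting $F_i$ and bidding $v_i$ maximizes the expected quasi-linear utility of buyer $i$. It is \emph{ex-ante individually rational} (IR) if this utility is nonnegative. It is \emph{valid} if it is feasible, ex-ante IC and ex-ante IR. Its expected revenue under truthful play is denoted by $\REV$.
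\end{definition}

Our mechanisms are valid for every outcome of their coins, even against a buyer whose bids depart from her report. Our upper bounds require validity only in expectation over the coins. A \emph{bid-reporting} mechanism is one that uses the bids alone.

For $S\subseteq N$, let $W_{\bm v}(S)$ be the maximum of $\sum_{i\in S}v_i(A_i)$ over feasible allocations, and let $w(S)=\E[W_{\bm v}(S)]$. The function $w$ is monotone and subadditive, with $w(\emptyset)=0$. Inside a mechanism, $w$ is computed from the reports. We write $S-i$ for $S\setminus\{i\}$.

If VCG is run among the buyers of $S$, payments are nonnegative. Buyer $i\in S$ gets expected utility $w(S)-w(S-i)$ by bidding truthfully, and no more by bidding otherwise. The expected revenue is therefore
\begin{equation}\label{eq:vcg}
\VCG(S)=w(S)-\sum_{i\in S}\bigl(w(S)-w(S-i)\bigr).
\end{equation}

\subsection{Performance measurement}
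Let $R_p\subseteq N$ contain each buyer independently with probability $p$. Define
\[
\WEL=w(N),\qquad \WEL_p=\E[w(R_p)],\qquad \WEL_{-*}=\min_i w(N-i),\qquad \VCG=\VCG(N).
\]
Restricting an optimal allocation to $R_p$ gives the first inequality below, and \eqref{eq:vcg} gives the second:
\begin{equation}\label{eq:bench}
\WEL_p\ge p\cdot\WEL,\qquad \WEL_{-*}\ge\VCG.
\end{equation}

\begin{definition}
Let $\epsilon\in(0,1/2]$, $p\in(0,1]$ and $K\ge1$. A mechanism has the \emph{$(\epsilon,p,K)$-guarantee} on an instance if
\[
\REV\ge\min\{(1-\epsilon)\WEL_p,\ 2^K\WEL_{-*}\}.
\]
\end{definition}

A second term is unavoidable, since no valid mechanism earns a fixed fraction of the value of a lone buyer~\cite{DGLWZ25}. It is the smaller term only if removing one buyer reduces welfare by a factor of more than $2^K$.

\subsection{A tool for impossibility results}
On point masses, a valid mechanism is an ordinary truthful and IR mechanism. We use two facts of Myerson~\cite{Mye81} about such a mechanism. Fix the other bids, and consider a buyer with a scalar value $v$ who is served with probability $x(v)$. First, her utility is at least $\int_0^v x(t)\,dt$. Second, if $v$ is random, her expected payment is at most $\sup_t t\Pr[v\ge t]$.

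The \emph{equal-revenue distribution on $[a,b]$} has $\Pr[v\ge t]=a/t$ for $t\in[a,b]$, with an atom at $b$. Its mean is $a(1+\ln(b/a))$, and it yields expected payment at most $a$.

\section{Main Results: Arbitrary Valuations}\label{sec:main}

\subsection{Thinned VCG}

\begin{definition}
\emph{Thinned VCG} with parameter $p$ draws $q$ from the equal-revenue distribution on $[p,1]$, draws $R_q$, and runs VCG among the buyers of $R_q$.
\end{definition}

Write $r_i=w(N-i)$ and $u_i=w(N)-r_i$. Thus $u_i$ is the utility of buyer $i$ under VCG in the full market.

\begin{lemma}\label{lem:thin}
Thinned VCG has expected revenue exactly $\WEL_p-p\sum_i u_i$.
\end{lemma}
\begin{proof}
Let $G(q)=\E[w(R_q)]$. This expectation is linear in each buyer's inclusion probability, so
\[
G'(q)=\sum_i\E\bigl[w(R_q\cup\{i\})-w(R_q-i)\bigr].
\]
The difference inside the $i$-th expectation is independent of whether $i\in R_q$. Hence \eqref{eq:vcg} gives $\E[\VCG(R_q)]=G(q)-qG'(q)$. The distribution of $q$ has density $p/q^2$ on $[p,1)$ and an atom of mass $p$ at $1$. Since $(G-qG')/q^2=-(G/q)'$, the revenue is
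\[
p\Bigl(\frac{G(p)}p-G(1)\Bigr)+p\bigl(G(1)-G'(1)\bigr)=G(p)-pG'(1).
\]
Finally, $G'(1)=\sum_iu_i$.\qed
\end{proof}

\subsection{Lower bound}
We cancel the negative term in Lemma~\ref{lem:thin} with entry fees.

\begin{definition}\label{def:tf}
Given $\epsilon$, $K$ and an integer $k\ge1$, set
\[
z=2^{K+5}k/\epsilon,\qquad \Lambda=3\ln z,\qquad p=\epsilon/(2\Lambda).
\]
With probability $1-\epsilon/2$, the \emph{Thin-or-Fee mechanism} runs Thinned VCG with parameter $p$. Otherwise it draws $\gamma$ with density $1/(\Lambda\gamma)$ on $[1/z,z^2]$, and computes the VCG outcome on all the bids. If $u_i\ge\gamma r_i$, buyer $i$ receives her VCG bundle and pays her VCG payment plus $\gamma r_i$. If not, she receives and pays nothing.
\end{definition}

The second branch is the Peer-Welfare mechanism of~\cite{DGLWZ25}, with a continuous distribution of fees.

\begin{theorem}\label{thm:main}
The Thin-or-Fee mechanism is valid. It has the $(\epsilon,p,K)$-guarantee, with
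\[
p=\frac{\epsilon}{6\ln(2^{K+5}k/\epsilon)},
\]
on every instance in which at most $k$ buyers have $u_i>0$. In particular, for $k=n$ it has this guarantee on every instance.
\end{theorem}
\begin{proof}
The first branch is VCG on a set chosen independently of the reports. In the second branch, the fee $\gamma r_i$ does not depend on the report of buyer $i$. No strategy gives her more than $\max\{u_i-\gamma r_i,0\}$, and truthful play gives her exactly that. Withholding bundles preserves feasibility. So the mechanism is valid, and all payments are nonnegative.

In the second branch, the expected fee collected from buyer $i$ is
\[
\int_{1/z}^{z^2}\gamma r_i\,\I[\gamma r_i\le u_i]\,\frac{d\gamma}{\Lambda\gamma}
=\frac1\Lambda\Bigl(\min\{u_i,z^2r_i\}-\frac{r_i}z\Bigr)^+.
\]
This branch is chosen with probability $\epsilon/2=p\Lambda$.

Suppose that $u_i>z^2r_i$ for some $i$. Then
\[
\REV\ge\frac{pz^2}{2}\,r_i=\frac{\epsilon z^2}{12\ln z}\,r_i\ge\frac{\epsilon z}{12}\,r_i\ge2^K\WEL_{-*}.
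\]
Otherwise the fees contribute at least $p(\sum_iu_i-k\WEL/z)$, because at most $k$ buyers have $u_i>0$ and each $r_i\le\WEL$. By Lemma~\ref{lem:thin} and \eqref{eq:bench},
\begin{align*}
\REV&\ge\Bigl(1-\frac\epsilon2\Bigr)\Bigl(\WEL_p-p\sum_iu_i\Bigr)+p\sum_iu_i-\frac kz\,p\,\WEL\\
&\ge\Bigl(1-\frac\epsilon2-\frac kz\Bigr)\WEL_p\ \ge\ (1-\epsilon)\WEL_p.\tag*{\qed}
\end{align*}
\end{proof}

\subsection{Upper bound}
The logarithmic factor in $p$ is necessary, even for identical items and deterministic values. The proof, in Appendix~\ref{app:log}, is an equal-revenue argument of the kind used in~\cite{MV08,GMWW24}.

\begin{theorem}\label{thm:log}
Consider $k$ identical items and $k+1$ unit-demand buyers, and let $K\ge3$. If a valid mechanism has $\REV\ge\min\{c\cdot\WEL,\,2^K\VCG\}$ on all point-mass instances, then $c\le6/\ln(2^Kk)$.
\end{theorem}

By \eqref{eq:bench}, an $(\epsilon,p,K)$-guarantee in this environment requires $p\le12/\ln(2^K(n-1))$. So Theorem~\ref{thm:main} is optimal up to a constant factor for constant $\epsilon$. Next we show that a polynomial dependence on $\epsilon$ is also necessary.

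\begin{theorem}\label{thm:poly}
Consider a combinatorial auction with two items and $n\ge2+\epsilon^{-1/2}$ buyers. If a valid mechanism has the $(\epsilon,p,K)$-guarantee on all point-mass instances, then
\[
p\le\epsilon^{1/4}\sqrt{4+\tfrac32\ln(1/\epsilon)}.
\]
\end{theorem}
\begin{proofsketch}
Many buyers value the pair of items at $1$. Two further buyers want one item each, and their values sum to $1+s$. The smaller market gains $p^2s$ from these two buyers. A mechanism that serves them when $s$ is small must leave \emph{each} of them the entire increase in $s$ as rent, so it loses money when $s$ is larger. Integrating this trade-off over $s\in[\sqrt\epsilon,1]$ gives the bound. See Appendix~\ref{app:poly}.
\end{proofsketch}

\section{Optimal Precision: Buyers Who Are Substitutes}\label{sec:subs}

Buyers are \emph{substitutes} if $w$ is submodular. Submodularity is preserved by expectation. It therefore holds for all distributions over gross-substitutes valuations in a combinatorial auction~\cite{AM02}. This includes the single-item and multi-unit settings of~\cite{DGLWZ25}.

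\subsection{Cost-augmented mechanisms}
In Definition~\ref{def:tf}, the bundle of a buyer who declines her fee is wasted. This is why fees could be charged only with probability $\epsilon/2$. The following mechanisms reallocate such bundles.

\begin{definition}
Fix $M\subseteq N$ and costs $f_i\ge0$ for $i\in M$ that do not depend on the reports of $M$. Write $f(S)=\sum_{i\in S}f_i$ and
\[
\Phi(S)=\max_{P\subseteq S}\{w(P)-f(P)\}.
\]
The \emph{cost-augmented mechanism} chooses a set $P$ that attains $\Phi(M)$ and contains all buyers of cost zero. It runs VCG among $P$, and charges each $i\in P$ the additional fee $\Phi(M-i)-w(P-i)+f(P)$.
\end{definition}

The fee of buyer $i$ is at least $f_i$, so the revenue is at least $f(P)$. Let $d_i$ be the value of $\Phi(M)-\Phi(M-i)$ when $f_i$ is replaced by $0$. Then $d_i$ does not depend on $f_i$, and $i\in P$ whenever $f_i<d_i$. Subadditivity and monotonicity give
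\begin{equation}\label{eq:di}
w(\{i\})-w(N-i)\le d_i\le w(\{i\}).
\end{equation}

\begin{lemma}\label{lem:cost}
The cost-augmented mechanism is valid. If buyers are substitutes and $Q\subseteq M$ is any set of buyers of cost zero, its revenue is at least
\[
w(Q)+\sum_{i\in M}f_i\,\I[f_i<d_i]-\sum_{i\in Q}d_i.
\]
\end{lemma}
\begin{proof}
Compute $w$ from the true distribution of buyer $i$ and the reports of the others. Given $P$, her fee does not depend on her report. If her report leads to a set $P\ni i$, her utility is at most
\[
w(P)-w(P-i)-\bigl(\Phi(M-i)-w(P-i)+f(P)\bigr)\le\Phi(M)-\Phi(M-i).
\]
If it leads to $i\notin P$, her utility is zero. Truthful play gives exactly $\Phi(M)-\Phi(M-i)\ge0$. So the mechanism is valid.

The revenue is $w(P)$ minus the total utility. A buyer $i\in Q$ has utility $d_i$. A buyer $i\in P\setminus Q$ has utility at most $w(P)-w(P-i)-f_i$. By submodularity, these last bounds sum to at most $w(P)-w(Q)-f(P)$. The revenue is thus at least $w(Q)+f(P)-\sum_{i\in Q}d_i$.\qed
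\end{proof}

\subsection{Lower and upper bounds}

\begin{definition}
Set $z=2^{K+5}n/\epsilon$ and $\alpha=1/(1+3\ln z)$. The \emph{Random-Cost mechanism} makes each buyer a \emph{witness} independently with probability $1/2$. Witnesses receive and pay nothing. Let $r$ be the largest value of $w(\{j\})$ over witnesses $j$, or $0$ if there are none.

Let $M$ be the set of remaining buyers. For each $i\in M$, independently draw $\gamma_i$ from the distribution with an atom of mass $\alpha$ at $0$ and density $\alpha/\gamma$ on $[1/z,z^2]$. Run the cost-augmented mechanism on $M$ with $f_i=\gamma_ir$.
\end{definition}

\begin{theorem}\label{thm:subs}
The Random-Cost mechanism is valid. Whenever buyers are substitutes, it has the $(\epsilon,p,K)$-guarantee with
\[
p=\frac{\alpha}{16}=\frac1{16\bigl(1+3\ln(2^{K+5}n/\epsilon)\bigr)}.
\]
\end{theorem}
\begin{proofsketch}
Apply Lemma~\ref{lem:cost} with $Q=\{i\in M:\gamma_i=0\}$. Buyer $i$ contributes $\alpha d_i$ in expectation to the negative sum. If $d_i\le z^2r$, she contributes at least $\alpha(d_i-r/z)$ to the positive sum. The two nearly cancel, leaving $w(Q)$. The condition $d_i\le z^2r$ can fail only if no large buyer is a witness. With many large buyers, this is very unlikely. With few, $\WEL_p$ is almost linear in $p$, and reducing $p$ by a constant factor absorbs the loss. See Appendix~\ref{app:subs}.
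\end{proofsketch}

Unit-demand buyers of identical items are substitutes. So Theorem~\ref{thm:log} shows that the dependence on $K$ and $n$ is optimal for this class. The next theorem, proved in Appendix~\ref{app:eps}, does the same for $\epsilon$.

\begin{theorem}\label{thm:eps}
Consider one item and $n\ge\ln^2(1/\epsilon)$ buyers. If a valid mechanism has the $(\epsilon,p,K)$-guarantee on all point-mass instances, then $p\le12/\ln(1/\epsilon)$.
\end{theorem}

\section{Generalization: Regular Buyers without Distribution Reports}\label{sec:regular}

We now turn to ordinary prior-independent auctions. The natural benchmark here is optimal revenue, since welfare can exceed it by an unbounded factor. We use the standard multi-item model of~\cite{RW18}, together with regularity.

\begin{definition}
Buyers are \emph{subadditive over independent regular items} if there are independent signals, one for each pair $(i,j)$, with the following properties.
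\begin{enumerate}
\item Each $v_i$ is monotone and subadditive.
\item The value $v_i(A)$ depends only on the signals $(i,j)$ with $j\in A$.
\item Each $X_{ij}=v_i(\{j\})$ is regular. That is, the revenue curve $q\mapsto q\sup\{x:\Pr[X_{ij}\ge x]\ge q\}$ is concave on $(0,1]$.
\end{enumerate}
\end{definition}

The distributions may differ arbitrarily across buyers and items. For $m=1$, this is a downward-closed single-parameter environment with regular buyers.

Let $\OPT(S)$ be the supremum revenue from the buyers of $S$, over all Bayesian IC and interim IR mechanisms with nonnegative payments that know $\bm F$. Define
\[
\OPT=\OPT(N),\qquad\OPT_p=\E[\OPT(R_p)],\qquad\OPT_{-*}=\min_i\OPT(N-i).
\]
Such a mechanism can be run on a subset of its buyers by simulating the others. Hence $\OPT(\cdot)$ is subadditive, and $\OPT_p\ge p\cdot\OPT$.

\begin{theorem}\label{thm:regular}
For every environment of rank $k$ and every $K\ge1$, there is a dominant-strategy IC, ex-post IR, bid-reporting mechanism with the following property. Whenever buyers are subadditive over independent regular items,
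\[
\REV\ge\min\Bigl\{\frac{\OPT_p}{160},\ 2^K\max\{\VCG,\OPT_{-*}\}\Bigr\},\qquad p=\frac1{12\ln(2^{2K+16}k^2)}.
\]
\end{theorem}
\begin{proofsketch}
We run Thin-or-Fee, treating each bid as a point-mass report. We show that $\OPT(S)$ is at most ten times the median of $W_{\bm v}(S)$. If the buyers can be split into two parts of comparable median welfare, then with constant probability each part makes the second term of the guarantee irrelevant for the other. Otherwise one buyer dominates. In that case we either earn her share of $\OPT_p$, or earn a large multiple of the truncated welfare of the rest. See Appendix~\ref{app:regular}.
\end{proofsketch}

\begin{corollary}
Consider $k$ identical items and $k+1$ or more unit-demand buyers with independent regular values, and let $\tau\ge8$. The best coefficient $c$ for which a prior-independent dominant-strategy auction guarantees $\min\{c\cdot\OPT,\,\tau\cdot\VCG\}$ is $\Theta(1/\log(k\tau))$. Allowing distribution reports does not change this order.
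\end{corollary}
\begin{proof}
Take $K=\log_2\tau$. The lower bound follows from Theorem~\ref{thm:regular} and $\OPT_p\ge p\cdot\OPT$. For the upper bound, give any additional buyers value $0$ and apply Theorem~\ref{thm:log}. Point masses are regular and have $\OPT=\WEL$.\qed
\end{proof}

\section{Conclusion}
We have shown that a seller who knows nothing about her buyers can earn essentially the full welfare of a logarithmically smaller market, unless one buyer dominates. The size of that market is determined up to constants for substitutes, and for arbitrary valuations at constant precision. Under regularity, an analogous guarantee against optimal revenue needs no distribution reports.

Two questions remain. With complements, we have not determined the dependence of $p$ on $\epsilon$; up to logarithmic factors it lies between $\epsilon$ and $\epsilon^{1/4}$. Also, our mechanisms solve welfare maximization problems exactly, and we do not know which of the guarantees can be obtained in polynomial time when those problems are hard.

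\begin{thebibliography}{99}
\bibitem{AM02} L. Ausubel and P. Milgrom. Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics}, 2002.
\bibitem{AM06} L. Ausubel and P. Milgrom. The lovely but lonely Vickrey auction. In \emph{Combinatorial Auctions}, MIT Press, 2006.
\bibitem{BFL26} M. Babaioff, Y. Feng, and Z. Luo. Strengthening Bulow--Klemperer-style results for multi-unit auctions. arXiv:2602.11959, 2026.
\bibitem{BILW20} M. Babaioff, N. Immorlica, B. Lucier, and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{Journal of the ACM}, 2020.
\bibitem{BK96} J. Bulow and P. Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 1996.
\bibitem{DGLWZ25} X. Deng, Y. Guan, N. Li, Z. Wang, and J. Zhang. Ex-ante truthful distribution-reporting mechanisms. arXiv preprint, 2025.
\bibitem{DHKN11} N. Devanur, J. Hartline, A. Karlin, and T. Nguyen. Prior-independent multi-parameter mechanism design. In \emph{WINE}, 2011.
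\bibitem{DRY15} P. Dhangwatnotai, T. Roughgarden, and Q. Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior}, 2015.
\bibitem{EFFTW17} A. Eden, M. Feldman, O. Friedler, I. Talgam-Cohen, and S. M. Weinberg. The competition complexity of auctions: A Bulow--Klemperer result for multi-dimensional bidders. In \emph{EC}, 2017.
\bibitem{FJ25} Y. Feng and Y. Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv:2411.03583, 2024.
\bibitem{GHKSW06} A. Goldberg, J. Hartline, A. Karlin, M. Saks, and A. Wright. Competitive auctions. \emph{Games and Economic Behavior}, 2006.
\bibitem{GK16} K. Goldner and A. Karlin. A prior-independent revenue-maximizing auction for multiple additive bidders. In \emph{WINE}, 2016.
\bibitem{GMWW24} G. Guruganesh, A. Mehta, D. Wang, and K. Wang. Prior-independent auctions for heterogeneous bidders. In \emph{SODA}, 2024. arXiv:2207.09429.
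\bibitem{Har26} J. Hartline. Robustness in mechanism design. arXiv:2610.01805, 2026.
\bibitem{HR09} J. Hartline and T. Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.
\bibitem{HJ74} J. Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Mathematica}, 1974.
\bibitem{LY13} X. Li and A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{PNAS}, 2013.
\bibitem{LS05} A. Likhodedov and T. Sandholm. Approximating revenue-maximizing combinatorial auctions. In \emph{AAAI}, 2005.
\bibitem{MV08} S. Micali and P. Valiant. Revenue in truly combinatorial auctions and adversarial mechanism design. Technical Report MIT-CSAIL-TR-2008-039, 2008.
\bibitem{MT} D. Monderer and M. Tennenholtz. Asymptotically optimal multi-object auctions for risk-averse agents. Working paper, Technion.
\bibitem{Mye81} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
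\bibitem{Rob79} K. Roberts. The characterization of implementable choice rules. In \emph{Aggregation and Revelation of Preferences}, North-Holland, 1979.
\bibitem{RW18} A. Rubinstein and S. M. Weinberg. Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. \emph{ACM Transactions on Economics and Computation}, 2018.
\bibitem{TZ18} P. Tang and Y. Zeng. The price of prior dependence in auctions. In \emph{EC}, 2018.
\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:log}}\label{app:log}
\begin{proof}
In every profile below, all values are at least $1$ and the last buyer has value $1$. Hence $\VCG=k$. On the all-ones profile, IR gives $\REV\le\WEL=k$, so $c\le1$.

First let $v_1$ be equal-revenue on $[k,2^Kk]$, and let the other $k$ values be $1$. The expected revenue is at most $2k$. The guarantee is at least $cv_1$, whose mean is $ck(1+K\ln2)$. Thus $c(1+K\ln2)\le2$.

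Next let $v_1,\dots,v_k$ be independent and equal-revenue on $[1,k]$. The expected revenue is at most $k+1\le2k$. Since $\E[v_i^2]=2k-1$, the welfare $\sum_{i\le k}v_i$ has mean $k(1+\ln k)$ and variance at most $2k^2$. By Chebyshev's inequality, it is at least $k(\ln k-1)$ with probability at least $1/2$. Therefore $\min\{c(\ln k-1),2^K\}\le4$. As $2^K\ge8$, we get $c(\ln k-1)\le4$.

Adding the two bounds gives $c\ln(2^Kk)\le6$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}
\begin{proof}
If $(1-p)^{n-2}>\epsilon$, then $p<\sqrt\epsilon\ln(1/\epsilon)\le2\epsilon^{1/4}$ and we are done. So assume $(1-p)^{n-2}\le\epsilon$.

For $i=1,2$, buyer $i$ wants only item $i$ and has value $v_i\in[0,1]$. Every other buyer has value $1$ for the pair and $0$ for anything less. Consider profiles with $s=v_1+v_2-1\ge0$. We have $2^K\WEL_{-*}\ge2\ge\WEL$ and $\WEL_p\ge1-\epsilon+p^2s$. The guarantee therefore implies
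\[
\REV\ge1-2\epsilon+p^2s/2.
\]

Let $x_i$ be the probability that buyer $i$ gets item $i$, let $U_i$ be her utility, and let $g=\min\{x_1,x_2\}$. All are functions of $(v_1,v_2)$. The other buyers receive the pair with probability at most $1-\max\{x_1,x_2\}$, and by IR they pay no more than that in total. Since $v_1,v_2\le1$,
\[
\REV\le1-\max\{x_1,x_2\}+v_1x_1+v_2x_2-U_1-U_2\le1+sg-U_1-U_2.
\]
Combining the two bounds,
\begin{equation}\label{eq:pair}
sg-U_1-U_2\ge p^2s/2-2\epsilon.
\end{equation}

We integrate \eqref{eq:pair} along the segment $\{(1+s-t,t):t\in[s,1]\}$. Define
\[
h(s)=\int_s^1g(1+s-t,t)\,dt,\qquad H(s)=\int_0^sh(s')\,ds'.
\]
By Myerson's bound on utility, $U_1(1+s-t,t)\ge\int_0^sg(1+s'-t,t)\,ds'$. As $g\le1$,
\[
\int_s^1U_1(1+s-t,t)\,dt\ge\int_0^s\bigl(h(s')-(s-s')\bigr)\,ds'=H(s)-\frac{s^2}2.
\]
The same bound holds for $U_2$, by parametrizing the segment by $v_1$. Thus
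\[
sh(s)-2H(s)+s^2\ge(1-s)p^2s/2-2\epsilon.
\]
Dividing by $s^3$ gives, for almost every $s$,
\[
\Bigl(\frac{H(s)}{s^2}\Bigr)'\ge\frac{p^2}{2s^2}-\frac3{2s}-\frac{2\epsilon}{s^3}.
\]
Integrate over $[\sqrt\epsilon,1]$. Since $H\ge0$ and $H(1)\le1/2$,
\[
\frac12\ge\frac{p^2}2\Bigl(\frac1{\sqrt\epsilon}-1\Bigr)-\frac34\ln\frac1\epsilon-1.
\]
Hence $p^2\le\sqrt\epsilon\,\bigl(4+\frac32\ln(1/\epsilon)\bigr)$.\qed
\end{proof}

\section{Missing Proofs in Section~\ref{sec:subs}}

\subsection{Proof of Theorem~\ref{thm:subs}}\label{app:subs}
\begin{proof}
The costs depend only on the reports of the witnesses, whose utility is always zero. So validity follows from Lemma~\ref{lem:cost}.

Write $\sigma_i=w(\{i\})$, and number the buyers so that $\sigma_1\ge\sigma_2\ge\cdots$. We may assume $\sigma_1>0$. Note that $z\ge256$, so $2+3\ln z\le z$ and $\alpha z\ge1$. Let $Q=\{i\in M:\gamma_i=0\}$. It contains each buyer of $N$ independently with probability $q=\alpha/2=8p$.

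Fix the witnesses and all $\gamma_j$ with $j\ne i$. This fixes $r$ and $d_i$, and
\begin{equation}\label{eq:balance}
\E\bigl[f_i\,\I[f_i<d_i]\bigr]=\alpha\Bigl(\min\{d_i,z^2r\}-\frac rz\Bigr)^+,\qquad
\E\bigl[d_i\,\I[i\in Q]\bigr]=\alpha d_i.
\end{equation}

\textbf{Case (A): $\sigma_1>z^2\sigma_2$.} With probability $1/4$, buyer $2$ is a witness and buyer $1$ is not. Then $r=\sigma_2$. Since $w(N-1)\le n\sigma_2$, inequality \eqref{eq:di} gives $d_1\ge(z^2-n)\sigma_2$. The revenue is always at least $f(P)$, so by \eqref{eq:balance},
\[
\REV\ge\frac\alpha4(z^2-n-1)\sigma_2\ge\frac{\alpha z^2}8\sigma_2\ge\frac z8\sigma_2\ge2^Kn\sigma_2\ge2^K\WEL_{-*}.
\]

\textbf{Case (B): $\sigma_1\le z^2\sigma_2$.} Let $L=\{i:\sigma_i\ge\sigma_1/z^2\}$ and $\ell=|L|\ge2$. The buyers outside $L$ satisfy $\sum_{i\notin L}\sigma_i\le\sigma_1$. Let $\mathcal E$ be the event that $L$ contains a witness.

On $\mathcal E$ we have $d_i\le\sigma_1\le z^2r$ for all $i\in M$. Off $\mathcal E$ the revenue is nonnegative. Lemma~\ref{lem:cost} and \eqref{eq:balance} now give
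\begin{equation}\label{eq:caseB}
\REV\ge\E\bigl[w(Q)\I[\mathcal E]\bigr]-\frac{\alpha n\sigma_1}z\ge\E\bigl[w(Q)\I[\mathcal E]\bigr]-\frac\epsilon4\WEL_p.
\end{equation}
The last step uses $\alpha n/z\le\epsilon p/4$ and $p\sigma_1\le\WEL_p$.

\textbf{Case (B.1): $\ell\le1/\alpha$.} For $i\in L$ we have $\Pr[Q\cap L=\{i\}]=q(1-q)^{\ell-1}\ge q/2$. Given this event, any other member of $L$ is a witness with probability at least $1/2$. Hence
\[
\E\bigl[w(Q)\I[\mathcal E]\bigr]\ge\frac q4\sum_{i\in L}\sigma_i=2p\sum_{i\in L}\sigma_i\ge p\sum_{i\in N}\sigma_i\ge\WEL_p,
\]
where the last step is subadditivity.

\textbf{Case (B.2): $\ell>1/\alpha=1+3\ln z$.} The function $2^{1-\ell}(\ell+1)$ decreases for $\ell\ge1$, so it is at most $z^{-2}(2+3\ln z)\le1/z$. By subadditivity,
\[
\E\bigl[w(Q)\I[\neg\mathcal E]\bigr]\le\sum_i\sigma_i\Pr[i\in Q,\neg\mathcal E]\le q\,2^{1-\ell}(\ell+1)\sigma_1\le\frac{8p\sigma_1}z\le\frac\epsilon4\WEL_p.
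\]
Also $\E[w(Q)]=\WEL_q\ge\WEL_p$.

In both subcases, \eqref{eq:caseB} gives $\REV\ge(1-\epsilon)\WEL_p$.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}\label{app:eps}
\begin{proof}
If $pn<\ln(1/\epsilon)$, then $p<1/\ln(1/\epsilon)$. So assume $pn\ge\ln(1/\epsilon)$, which gives $(1-p)^n\le\epsilon$.

Let buyer $1$ have value $1+u$, where $u$ is equal-revenue on $[\sqrt\epsilon,1]$. Let all other buyers have value $1$. For each $u$ we have $2^K\WEL_{-*}\ge\WEL$ and $\WEL_p\ge1-\epsilon+pu$. So the expected revenue is at least
\[
1-2\epsilon+\frac p2\,\E[u]\ge1-2\epsilon+\frac p4\sqrt\epsilon\ln\frac1\epsilon.
\]
Let $x$ and $\pi$ be the allocation probability and payment of buyer $1$. The others pay at most $1-x$ in total. The pair $(x,\pi-x)$ is a truthful and IR mechanism for the value $u$, so $\E[\pi-x]\le\sqrt\epsilon$. The expected revenue is thus at most $1+\sqrt\epsilon$. Comparing the two bounds gives $p\le12/\ln(1/\epsilon)$.\qed
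\end{proof}

\section{Missing Proofs in Section~\ref{sec:regular}}\label{app:regular}

\subsection{Optimal revenue and median welfare}
Discard all pairs that belong to no feasible allocation. For a set $E$ of pairs, let $W[E]$ be the optimal welfare using only pairs in $E$. This function is monotone and subadditive in $E$, and it depends only on the signals in $E$. Also $W[\{e\}]=X_e$.

Let $\med(S)$ be the smallest median of $W_{\bm v}(S)$. It is monotone in $S$. Fix $S$ and put $t=\med(S)$. Call a pair $e$ of a buyer in $S$ \emph{big} if $X_e>t$, and \emph{small} otherwise. Compare big pairs by $X_e$, breaking ties by a fixed order. Define
\[
Z_S=W[\text{small pairs}]+\sum_{\substack{e\text{ big,}\\ e\text{ not the largest}}}X_e.
\]
If the largest big pair is removed, or if there is none, the remaining pairs of $S$ have welfare at most $Z_S$.

\begin{lemma}\label{lem:median}
With $t=\med(S)$:
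\begin{enumerate}
\item[(a)] $\E[Z_S]\le4t$;
\item[(b)] $\Pr[W_{\bm v}(S)>x]\le10t/x$ for all $x>0$;
\item[(c)] $\OPT(S)\le10t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_e=\Pr[X_e>t]$. Since $X_e\le W_{\bm v}(S)$, we have $\prod_e(1-\theta_e)\ge1/2$. Hence
\begin{equation}\label{eq:odds}
\sum_e\frac{\theta_e}{1-\theta_e}\le\prod_e\frac1{1-\theta_e}-1\le1.
\end{equation}
Let $x>t$ and $q'=\Pr[X_e\ge x]\le\theta_e$. If $q'>0$, the revenue curve of $X_e$ is at least $xq'$ at $q'$. It is at most $tq$ at any $q\in(\theta_e,1)$. Concavity and nonnegativity give $tq\ge(1-q)xq'$. Letting $q$ decrease to $\theta_e$,
\begin{equation}\label{eq:reg}
x\Pr[X_e\ge x]\le\frac{t\theta_e}{1-\theta_e}\qquad\text{for all }x>t.
\end{equation}
In particular, $\sum_e\Pr[X_e\ge x]\le t/x$ for $x>t$.

\textbf{Part (a).} Let $Z_0=W[\text{small pairs}]$, and reveal the signals one at a time. Suppose $Z_0>a+2t$, where $a\ge0$. Stop when the revealed small pairs first have welfare above $a$. Their welfare is then at most $a+t$, so the unrevealed small pairs have welfare above $t$. The unrevealed signals are independent of the revealed ones, and this last event has probability at most $\Pr[W_{\bm v}(S)>t]\le1/2$. Thus
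\[
\Pr[Z_0>a+2t]\le\tfrac12\Pr[Z_0>a].
\]
It follows that $\Pr[Z_0>(2j-1)t]\le2^{-j}$ for $j\ge1$, and so $\E[Z_0]\le3t$.

Given $X_e=x>t$, some other pair is at least as large with probability at most $t/x$. So the sum in the definition of $Z_S$ has expectation at most $t\sum_e\theta_e\le t$.

\textbf{Part (b).} We may assume $x>2t$. Since $W_{\bm v}(S)\le\max_eX_e+Z_S$, the probability is at most
\[
\Pr[\max_eX_e\ge x/2]+\Pr[Z_S\ge x/2]\le\frac{2t}x+\frac{8t}x.
\]

\textbf{Part (c).} Fix a Bayesian IC and interim IR mechanism with nonnegative payments, and fix a buyer $i$. Let $\pi(v_i)$ be her interim payment, and let $x_j(v_i)$ be her interim probability of receiving item $j$.

For each $j$, form the single-item menu of probability--price pairs
\[
\{(x_j(v_i'),\pi(v_i')/2):v_i'\}\cup\{(0,0)\},
\]
and take its closure. Let $(\xi_{ij}(y),\rho_{ij}(y))$ be a utility-maximizing option for a buyer of value $y$. Apply Myerson's payment bound to the value $X_{ij}\I[X_{ij}>t]$. By \eqref{eq:reg},
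\begin{equation}\label{eq:rho}
\E\bigl[\rho_{ij}(X_{ij})\,\I[X_{ij}>t]\bigr]\le\frac{t\theta_{ij}}{1-\theta_{ij}}.
\end{equation}

Fix a type $v_i$ whose own largest big pair is $(i,j)$. Put $y=X_{ij}$, and let $V=\E[v_i(A_i)\mid v_i]$ be her interim value. Abbreviate $\xi=\xi_{ij}(y)$ and $\rho=\rho_{ij}(y)$. Every bundle containing $j$ is worth at least $y$ to her, so Bayesian IC and IR give $V-\pi(v_i)\ge y\xi-2\rho$. Optimality in the single-item menu gives $y\xi-\rho\ge yx_j(v_i)-\pi(v_i)/2$. Adding these and using subadditivity,
\[
\pi(v_i)\le2\rho+2\bigl(V-yx_j(v_i)\bigr)\le2\rho_{ij}(X_{ij})+2\,\E\bigl[v_i(A_i\setminus\{j\})\mid v_i\bigr].
\]
A type with no big pair pays at most $\E[v_i(A_i)\mid v_i]$, by IR.

Deleting each buyer's own largest big pair deletes the largest big pair overall. What remains of the allocation has welfare at most $Z_S$. Summing over buyers and using \eqref{eq:odds}, \eqref{eq:rho} and part (a), the revenue is at most $2t+2\E[Z_S]\le10t$.\qed
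\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}
\begin{proof}
Let $T=2^{2K+10}k$. Treat each bid as a point-mass report, and run Thin-or-Fee with $\epsilon=1/2$, with the rank as $k$, and with $\log_2T$ in place of $K$. Its parameter $p$ is the one in the statement. Validity for every outcome of the coins means that this auction is dominant-strategy IC and ex-post IR.

On a fixed profile $\bm v$, only the winners of an optimal allocation can have $u_i>0$. So Theorem~\ref{thm:main} applies. Writing $R=R_p$ and $Y=\min_iW_{\bm v}(N-i)$, the revenue on $\bm v$ is at least
\begin{equation}\label{eq:pointwise}
\min\bigl\{\tfrac12\E_R[W_{\bm v}(R)],\ TY\bigr\}\ \ge\ \E_R\bigl[\min\{\tfrac12W_{\bm v}(R),\ TY\}\bigr].
\end{equation}
By \eqref{eq:bench}, $\VCG\le\E[Y]$. For every partition $(A,B)$ of $N$ we have $Y\ge\min\{W_{\bm v}(A),W_{\bm v}(B)\}$, since removing one buyer leaves one side intact.

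Let $\mu=\med(N)$ and $\lambda=\mu/360$. If $\mu=0$, then $\OPT_p=0$ by Lemma~\ref{lem:median}(c). So assume $\mu>0$.

\textbf{Step (A): one side supplies a scale for the other.} We claim that for every partition $(A,B)$,
\begin{equation}\label{eq:side}
\med(B)\ge\lambda\quad\Longrightarrow\quad\REV\ge\tfrac1{80}\,\E_R[\OPT(R\cap A)].
\end{equation}
Fix $R$. With probability at least $1/4$, both $W_{\bm v}(R\cap A)\ge\med(R\cap A)$ and $W_{\bm v}(B)\ge\lambda$. Then $Y\ge\min\{\med(R\cap A),\lambda\}$. Since $T\lambda\ge\mu\ge\med(R\cap A)$, the minimum on the right of \eqref{eq:pointwise} is at least $\med(R\cap A)/2$. So $\REV\ge\frac18\E_R[\med(R\cap A)]$, and Lemma~\ref{lem:median}(c) gives \eqref{eq:side}.

Subadditivity of $\OPT$ gives
\begin{equation}\label{eq:optsplit}
\OPT_p\le\E_R[\OPT(R\cap A)]+\E_R[\OPT(R\cap B)].
\end{equation}

\textbf{Step (B): splitting the market.} The set $N$ cannot be partitioned into three sets whose medians are all below $\lambda$. Otherwise, Lemma~\ref{lem:median}(b) with $x=\mu/6$ would give $\Pr[W_{\bm v}(N)>\mu/2]<180\lambda/\mu=1/2$, contradicting the definition of $\mu$.

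Let $i$ be the first index with $\med(\{1,\dots,i\})\ge\lambda$. Then $\med(\{i+1,\dots,n\})\ge\lambda$ or $\med(\{i\})\ge\lambda$. In the first case, apply \eqref{eq:side} to both sides of the partition $(\{1,\dots,i\},\{i+1,\dots,n\})$. By \eqref{eq:optsplit}, $\REV\ge\OPT_p/160$.

\textbf{Step (C): a dominant buyer.} It remains to treat the case $\mu_i:=\med(\{i\})\ge\lambda$. Set
\[
B=N-i,\quad V=W_{\bm v}(\{i\}),\quad W_B=W_{\bm v}(B),\quad\nu=\med(B),\quad a=\frac{p\mu_i}{2T},\quad D=\E[\min\{W_B,a\}].
\]
We have $\E_R[W_{\bm v}(R)]\ge pV$ and $Y\ge\min\{V,W_B\}$. So when $V\ge\mu_i$, the left side of \eqref{eq:pointwise} is at least $T\min\{a,W_B\}$. This event has probability at least $1/2$ and is independent of $W_B$. Hence
\begin{equation}\label{eq:star}
\REV\ge TD/2.
\end{equation}

Suppose $\nu\ge a$. Then $D\ge a/2$, and by Lemma~\ref{lem:median}(c),
\[
\REV\ge\frac{p\mu_i}8\ge\frac1{80}\,\E_R[\OPT(R\cap\{i\})].
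\]
Also, \eqref{eq:side} with $\{i\}$ supplying the scale gives $\REV\ge\frac1{80}\E_R[\OPT(R\cap B)]$. By \eqref{eq:optsplit}, $\REV\ge\OPT_p/160$.

Suppose instead $\nu<a$. Then $\nu\le2D$, so $\OPT_{-*}\le\OPT(B)\le20D$. We now bound $\E[Y]$. Removing buyer $i$ shows $Y\le W_B$. If $B$ has a big pair, removing the owner of the largest one shows $Y\le V+Z_B$. If it has none, then $W_B\le Z_B$. In either case $Y\le Z_B+\min\{V,W_B\}$. By independence and Lemma~\ref{lem:median}(a,b),
\begin{align*}
\E[Y]&\le4\nu+\int_0^\infty\Pr[V>x]\Pr[W_B>x]\,dx\\
&\le4\nu+D+\int_a^{\mu_i}\frac{10\nu}x\,dx+\int_{\mu_i}^\infty\frac{100\nu\mu_i}{x^2}\,dx\\
&\le D\bigl(209+20\ln(2T/p)\bigr).
\end{align*}
Since $T\ge2^{12}$ and $k\le T$, we have $1/p\le12\ln(64T^2)\le T$. Therefore
\[
\max\{\VCG,\OPT_{-*}\}\le D(223+40\ln T)\le16\sqrt T\,D.
\]
Finally, $2^K\le\sqrt T/32$. So \eqref{eq:star} gives $\REV\ge2^K\max\{\VCG,\OPT_{-*}\}$.\qed
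\end{proof}

\end{document}
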